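\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\yw}{\mathbf{y}_{\rm w}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Fluids, Gauss Maps,\\ and the Existence of Evolving and Wrinkled Surfaces}
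\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Our subject is the correspondence, due to Acharya, Chen, Li, Slemrod, and Wang,
between planar Euler flows and surfaces evolving in $\R^3$.
We give a short proof of their main existence theorem by solving for the Gauss map
of the surface instead of its metric. The Gauss-Codazzi system is then replaced by
a semilinear equation with scalar principal part, and the surface is recovered by
Lelieuvre's formula. The proof applies to all analytic initial data of non-zero
curvature, including shear flows. We also give a short, self-contained construction
of the time-continuous wrinkled embeddings that approximate the evolving surface.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the link between the incompressible Euler equations in the plane and
isometric embeddings of surfaces in $\R^3$.
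The purpose of this paper is to prove the main theorem of
Acharya-Chen-Li-Slemrod-Wang \cite{ACLSW} on this link by an elementary argument.
A second purpose is to do the same for their result on wrinkled solutions.

The wild Euler flows of De Lellis-Sz\'ekelyhidi Jr.\ \cite{DS} are modelled on the
$C^1$ isometric embeddings of Nash \cite{Nash} and Kuiper \cite{Kuiper}.
The aim of \cite{ACLSW} was to turn this analogy into a map.
Following Chen-Slemrod-Wang \cite{CSW10}, the momentum flux of the fluid is read as
the second fundamental form of a surface. The main theorem,
\cite[Theorem 5.1]{ACLSW}, states that analytic initial data evolve, locally in
space-time, into an Euler flow together with a moving surface that has this second
fundamental form. Related correspondences are given in Chen-Slemrod-Wang
\cite{CSW18} for three dimensions, and in Li-Slemrod \cite{LS} for steady flows on a
given surface.

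The proof in \cite{ACLSW} treats the Gauss-Codazzi equations as a system for the metric.
The derivatives of $g_{12}$ are eliminated, a compatibility condition is added, and the
symbol of the resulting second-order system is computed in rotated coordinates.
This takes eight steps and requires both velocity components to be non-zero.

We take the unit normal $\n$ as the unknown. If the second fundamental form $\bh$ is
prescribed and invertible, the tangent vectors of the surface are explicit expressions
in $\n$ and its first derivatives. They can be integrated exactly when
\[
\n\times\dv(\bh^{-1}\nabla\n)=0.
\]
The Cauchy-Kowalewski theorem applies to this equation as it stands.
The Gauss-Codazzi equations then hold because a surface has been exhibited, and no
Christoffel symbol is ever computed.

The formula for the tangent vectors is classical. It is due to Lelieuvre
\cite{Lelieuvre} in asymptotic coordinates. Its form in general coordinates, which is
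the closest earlier work to \S\ref{S3}, can be found in Nieszporski-Sym \cite{NS}; see
also G\'alvez-Mart\'inez \cite{GM}. The Gauss map is used to solve Cauchy problems for
surfaces of constant curvature in Brander-Svensson \cite{BS}, and the study of surfaces
with prescribed second fundamental form goes back to Cartan \cite{Cartan}.
What we add is the observation that the area normalization used in the fluid
correspondence is exactly the one for which this formula gives a closed equation for $\n$.

The second result, \cite[Theorem 7.2, Corollary 7.1, and Appendix A]{ACLSW}, approximates
the moving surface by $C^{1,\alpha}$ isometric embeddings of a fixed flat metric which
are continuous in time. It is obtained there by following the time dependence through the
Nash-Kuiper iteration, a mollification, and the iteration of
Conti-De Lellis-Sz\'ekelyhidi Jr.\ \cite{CDS}.
We use a single iteration of Kuiper's explicit corrugation.
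The steps, the stages, and the count of frequencies that gives $\alpha<\frac17$ are those of
\cite{Nash,Kuiper,CDS}. We keep the iterates analytic, which is Borisov's setting
\cite{Borisov}, and estimate them on shrinking complex neighborhoods in space-time, as is
customary in KAM theory. Cauchy's inequality then replaces all the mollification
estimates, and regularity in time needs no separate argument.

The paper is arranged as follows.
In \S\ref{S2}, we record the equations.
In \S\ref{S3}, we derive the equation for the Gauss map.
In \S\ref{S4}, we describe the initial data and solve the Euler equations.
In \S\ref{S5}, we prove the main theorem.
In \S\ref{S6}, we treat the wrinkled solutions, and \S\ref{S7} contains some remarks.
The iteration needed in \S\ref{S6} is carried out in the appendix, which plays no role in
the main theorem. No result of \cite{ACLSW} and no form of the Nash-Kuiper theorem is used.

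\section{Basic Equations}\label{S2}

Analytic means real analytic. In \S\ref{S2}--\S\ref{S5}, all functions are defined near the
origin, in neighborhoods that may be shrunk without mention. We write $\x=(x_1,x_2)$ and
$\p_i=\p_{x_i}$, and sum over repeated tensor indices.

\subsection{Geometric equations}

An immersion $\y(\x)\in\R^3$ has metric $\bg$, unit normal $\n$, and
\emph{normalized second fundamental form} $\bh$ given by
\begin{equation}\label{forms}
g_{ij}=\p_i\y\cdot\p_j\y,\qquad
\n=\frac{\p_1\y\times\p_2\y}{\sqrt{\det\bg}},\qquad
h_{ij}=-\frac{\p_i\y\cdot\p_j\n}{\sqrt{\det\bg}},\qquad
\bh=\begin{bmatrix}L&M\\ M&N\end{bmatrix}.
\end{equation}
Let $\Gamma^k_{ij}$ and $\kappa$ be the Christoffel symbols and the Gauss curvature of $\bg$,
and put $\Gamma^k[\bh]:=\Gamma^k_{22}L-2\Gamma^k_{12}M+\Gamma^k_{11}N$.
Every smooth immersion satisfies the Gauss-Codazzi equations
\begin{equation}\label{GC}
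\p_1N-\p_2M=-\Gamma^1[\bh],\qquad \p_2L-\p_1M=-\Gamma^2[\bh],\qquad LN-M^2=\kappa,
\end{equation}
and the identity
\begin{equation}\label{area}
\p_1\n\times\p_2\n=\kappa\,\p_1\y\times\p_2\y .
\end{equation}
We use two textbook theorems.

\smallskip
\emph{Bonnet's theorem} \cite{doCarmo}. An analytic Riemannian metric $\bg$ and an analytic
symmetric field $\bh$ that satisfy \eqref{GC} come locally from an analytic immersion through
\eqref{forms}.

\smallskip
\emph{The Cauchy-Kowalewski theorem} \cite{John}. Consider a system
$a^{jk}(z)\p_{z_j}\p_{z_k}\phi=F(z,\phi,\nabla\phi)$, $z\in\R^d$, with scalar coefficients
$a^{jk}$. Let $a^{jk}$ and $\phi_0$ be analytic near $0$, let $F$ be analytic near
$(0,\phi_0(0),\nabla\phi_0(0))$, and let $a^{jk}(0)\nu_j\nu_k\ne0$. Then there is a unique germ
of an analytic solution with $\phi=\phi_0$ and $\nabla\phi=\nabla\phi_0$ on $\{\nu\cdot z=0\}$.

\subsection{The Euler equations and the geometric flow}

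To a velocity $\uu=(u,v)$ and a pressure $p$, associate the field $\bh$ with entries
\begin{equation}\label{fluid}
L=v^2+p,\qquad M=-uv,\qquad N=u^2+p,
\end{equation}
so that $\det\bh=p(p+|\uu|^2)$. The incompressible Euler equations read
\begin{equation}\label{Euler}
\p_1N-\p_2M=-\p_tu,\qquad \p_2L-\p_1M=-\p_tv,\qquad \dv\uu=0.
\end{equation}
The \emph{geometric flow} of \cite[\S3]{ACLSW} consists of the three equations \eqref{GC}
and the three equations
\begin{equation}\label{flow}
\p_tu=\Gamma^1[\bh],\qquad \p_tv=\Gamma^2[\bh],\qquad \p_1\Gamma^1[\bh]+\p_2\Gamma^2[\bh]=0.
\end{equation}
In \cite{ACLSW}, the unknowns are $(L,M,N,\bg)$, and the velocity is recovered from
\[
2u^2=\sqrt{(L-N)^2+4M^2}-(L-N),\qquad 2v^2=\sqrt{(L-N)^2+4M^2}+(L-N).
\]
Under the hypothesis $uv\ne0$ made there, the signs of $u$ and $v$ are fixed locally by the
data. It is therefore equivalent to use $(u,v,p,\bg)$ as the unknowns, as we do.

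\section{The Equation for the Gauss Map}\label{S3}

Let $\bh$ be a given analytic symmetric field with $\kappa:=\det\bh\ne0$, and let $(h^{jk})$
be its inverse. For an analytic map $\n$ into the unit sphere, define $J$ by
$\p_1\n\times\p_2\n=J\n$, and set
\begin{equation}\label{Y}
\begin{split}
\Y_1&:=h^{2k}\,\n\times\p_k\n=\kappa^{-1}\,\n\times(L\,\p_2\n-M\,\p_1\n),\\
\Y_2&:=-h^{1k}\,\n\times\p_k\n=\kappa^{-1}\,\n\times(M\,\p_2\n-N\,\p_1\n).
\end{split}
\end{equation}
The equation that replaces \eqref{GC} is
\begin{equation}\label{HM}
\p_j(h^{jk}\p_k\n)+(h^{jk}\,\p_j\n\cdot\p_k\n)\,\n=0.
\end{equation}
Since $\n\cdot\p_k\n=0$, the left-hand side of \eqref{HM} is always orthogonal to $\n$.

\begin{lemma}[Lelieuvre's formula]\label{L31}
{\rm (i)} If $\n$ solves \eqref{HM} and $J/\kappa>0$, then $\p_i\y=\Y_i$ defines an immersion
with normalized second fundamental form $\bh$.

{\rm (ii)} If $\y$ is an analytic immersion with normalized second fundamental form $\bh$,
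then its unit normal solves \eqref{HM}, $J/\kappa>0$, and $\p_i\y=\Y_i$.
\end{lemma}

\begin{proof}
We have $(\n\times\p_1\n)\cdot\p_2\n=J=-(\n\times\p_2\n)\cdot\p_1\n$, and $\n\times{}$ acts as
a rotation on the plane $\n^\perp$. Hence \eqref{Y} gives
\begin{equation}\label{alg}
\Y_i\cdot\n=0,\qquad -\Y_i\cdot\p_j\n=\frac J\kappa\,h_{ij},\qquad
\Y_1\times\Y_2=\frac J\kappa\,\n .
\end{equation}
By the symmetry of $h^{jk}$,
\begin{equation}\label{closed}
\p_2\Y_1-\p_1\Y_2=\p_j(h^{jk}\,\n\times\p_k\n)=\n\times\p_j(h^{jk}\p_k\n).
\end{equation}
Thus \eqref{HM} is equivalent to $\p_2\Y_1=\p_1\Y_2$.

In case (i), the potential $\y$ therefore exists. The last identity in \eqref{alg} shows that
$\y$ is an immersion with normal $\n$ and $\sqrt{\det\bg}=J/\kappa$. The middle identity then
shows that its normalized second fundamental form is $\bh$.

In case (ii), \eqref{area} gives $J/\kappa=\sqrt{\det\bg}>0$, so that $(\n,\p_1\n,\p_2\n)$ is a
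basis of $\R^3$. By \eqref{forms} and \eqref{alg}, $\p_i\y$ and $\Y_i$ have the same inner
products with this basis. Hence $\p_i\y=\Y_i$, and \eqref{HM} follows from \eqref{closed}.
\end{proof}

\section{The Constraint Equations and the Analytic Euler Flow}\label{S4}

The constraint equations of \cite[\S4]{ACLSW} require that \eqref{GC}, the last equation in
\eqref{flow}, and $\dv\uu=0$ hold at $t=0$. In view of \eqref{GC} and \eqref{fluid}, the last
two of these conditions say that
\begin{equation}\label{data}
\dv\uu_0=0,\qquad -\Delta p_0=\dv(\uu_0\cdot\nabla\uu_0).
\end{equation}
We call an analytic pair $(\uu_0,p_0)$ \emph{fluid data} if it satisfies \eqref{data} and the
associated field $\bh_0$ has $\det\bh_0(\mathbf 0)\ne0$.
Every analytic divergence-free velocity is part of such a pair: solve for $p_0$ by the
Cauchy-Kowalewski theorem and add a constant to make it positive.
An analytic Riemannian metric $\bg_0$ is \emph{compatible} with the fluid data if
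$(\bg_0,\bh_0)$ satisfies \eqref{GC}.
The initial data of \cite[Lemma 4.1]{ACLSW} consist of fluid data with $p_0>0$ and
$u_0v_0\ne0$, together with a particular compatible metric that equals $I$ at the origin.

The following fact is quoted in \cite{ACLSW} from the Cauchy-Kowalewski theorem.
Since $t=0$ is characteristic for \eqref{Euler}, we include a proof. It is the standard
argument in a scale of analytic norms; {\it cf.} Nagumo \cite{Nagumo} and Nishida \cite{Nishida}.

\begin{lemma}\label{L41}
For any fluid data, \eqref{Euler} has an analytic solution with $(\uu,p)|_{t=0}=(\uu_0,p_0)$.
\end{lemma}

\begin{proof}
Use $z_\pm=x_1\pm ix_2$ as coordinates on $\C^2$, so that $\Delta=4\p_{z_+}\p_{z_-}$.
Let $|\cdot|_r$ be the supremum norm on $\{|z_\pm|<r\}$, and let the data be holomorphic near
$\{|z_\pm|\le R\}$. The operator
$Bf:=\frac14(-\p_2,\p_1)\int_0^{z_+}\!\int_0^{z_-}f$ preserves reality and satisfies
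$\dv Bf=0$, $\curl Bf=f$, and $|Bf|_r\le C|f|_r$ for $r\le R$.

Put $\uu_1=-\uu_0\cdot\nabla\uu_0-\nabla p_0$, which is divergence free by \eqref{data}, and
$\omega_k=\curl\uu_k$ for $k=0,1$. For $k\ge1$, define
\[
\omega_{k+1}=-\frac1{k+1}\sum_{i+j=k}\uu_i\cdot\nabla\omega_j,\qquad \uu_{k+1}=B\omega_{k+1}.
\]
The first relation also holds for $k=0$. Let
$m_k=\sup_{r<R}(R-r)^k(|\uu_k|_r+|\omega_k|_r)$.
Cauchy's inequality between the radii $r$ and $r+\frac{R-r}{j+1}$ gives
$|\nabla\omega_j|_r\le C(j+1)m_j(R-r)^{-j-1}$. Hence $m_{k+1}\le C\sum_{i+j=k}m_im_j$ for
$k\ge1$, where we may take $C\ge m_1$. By induction, $m_k$ is at most the $k$th Taylor
coefficient of the analytic solution $\mu(t)$ of $\mu=1+m_0+Ct\mu^2$.

Therefore $\uu=\sum\uu_kt^k$ converges near the origin. It is divergence free, and its
vorticity satisfies $\p_t\omega+\uu\cdot\nabla\omega=0$. Thus
$\p_t\uu+\uu\cdot\nabla\uu=-\nabla p$ for an analytic $p$ with
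$p(t,\mathbf 0)=p_0(\mathbf 0)$. The choice of $\uu_1$ gives $p|_{t=0}=p_0$.
\end{proof}

\section{Existence Theorem for the Evolving Surfaces}\label{S5}

We first solve the geometric problem, in which time is only a parameter.

\begin{proposition}\label{P51}
Let $\bh(t,\x)$ be an analytic symmetric field with $\det\bh(0,\mathbf 0)\ne0$.
Then there is an analytic family of embeddings $\y(t,\cdot)$ with normalized second
fundamental forms $\bh(t,\cdot)$. Their metrics can be required to satisfy either

{\rm (a)} $\bg(0,\mathbf 0)=I$; or

{\rm (b)} $\bg(0,\cdot)=\bg_0$, where $\bg_0$ is any given analytic metric that satisfies
\eqref{GC} with $\bh(0,\cdot)$.
\end{proposition}

\begin{proof}
The argument has three steps.

\smallskip
{\bf 1.} We choose a sphere-valued map $\n_0(\x)$ with $\n_0(\mathbf 0)=\mathbf e_3$.
In case (a), let its first two components be $-\bh(0,\mathbf 0)\x$. Then \eqref{Y} gives
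$\Y_1=\mathbf e_1$ and $\Y_2=\mathbf e_2$ at the origin.
In case (b), let $\n_0$ be the normal of the immersion $\y_0$ given by Bonnet's theorem,
rotated so that $\n_0(\mathbf 0)=\mathbf e_3$.
In both cases, $J/\kappa>0$ at the origin, by \eqref{alg} and Lemma \ref{L31}(ii) respectively.

\smallskip
{\bf 2.} Write $\n=(\phi,\sqrt{1-|\phi|^2})$ with $\phi\in\R^2$. The first two components of
\eqref{HM} have the form
\[
h^{jk}(t,\x)\,\p_j\p_k\phi=F(t,\x,\phi,\p_1\phi,\p_2\phi)
\]
with $F$ analytic. They imply the third component, because the left-hand side of \eqref{HM} is
orthogonal to $\n$ and $\n\cdot\mathbf e_3\neq0$.
Choose $\nu\in\R^2$ with $h^{jk}(0,\mathbf 0)\nu_j\nu_k\ne0$. The Cauchy-Kowalewski theorem
gives an analytic solution $\n(t,\x)$ that agrees with $\n_0(\x)$ to first order on the plane
$\{(t,\x):\nu\cdot\x=0\}$.

\smallskip
{\bf 3.} Near the origin, $J/\kappa>0$. By Lemma \ref{L31}(i),
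\[
\y(t,\x)=\int_0^1x_i\Y_i(t,s\x)\,ds
\]
is an analytic family of immersions with the prescribed $\bh$. They are embeddings on a small
disc for small $|t|$. In case (a), $\bg(0,\mathbf 0)=I$ by Step 1.
In case (b), Lemma \ref{L31}(ii) shows that $\n_0$ solves the same Cauchy problem in the
variables $\x$ as $\n(0,\cdot)$. Hence the two maps coincide, and
$\p_i\y(0,\cdot)=\Y_i(0,\cdot)=\p_i\y_0$.
\end{proof}

The main theorem now follows. Its second part contains \cite[Theorem 5.1]{ACLSW}.

\begin{theorem}\label{T51}
Let $(\uu_0,p_0)$ be fluid data.

{\rm (i)} There is a compatible metric $\bg_0$ with $\bg_0(\mathbf 0)=I$.

{\rm (ii)} For every compatible metric $\bg_0$, the geometric flow \eqref{GC}, \eqref{flow}
has an analytic solution $(\uu,p,\bg)$, local in space-time, with initial value
$(\uu_0,p_0,\bg_0)$. The pair $(\uu,p)$ solves the Euler equations \eqref{Euler}, and there is
an analytic family $\y(t,\cdot)$ of isometric embeddings of $\bg(t,\cdot)$ into $\R^3$ whose
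normalized second fundamental forms are given by \eqref{fluid}.
\end{theorem}

\begin{proof}
Take $(\uu,p)$ from Lemma \ref{L41}, define $\bh$ by \eqref{fluid}, and apply Proposition
\ref{P51}. Since $\bg$ and $\bh$ come from an immersion, \eqref{GC} holds at each time.
Alternative (a) thus proves (i). For (ii), use alternative (b). Comparing \eqref{GC} with
\eqref{Euler} gives the first two equations in \eqref{flow}, and the third is
$\p_t\dv\uu=0$.
\end{proof}

\begin{remark}
The hypothesis $uv\ne0$ has not been used. In particular, the theorem covers analytic shear
flows with constant positive pressure. The degeneracy reported for such flows in
\cite[\S6]{ACLSW} is thus not an obstruction to existence. For example, the rest state
$\uu=0$, $p=1$ corresponds to the unit sphere in conformal coordinates.
\end{remark}

\section{Existence of Wrinkled Solutions}\label{S6}

The comparison metric in \cite[Lemma 4.2]{ACLSW} is that of the developable surface
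$(Ax_2,Ax_1,f(x_2))$, namely
\[
\bg^*=A^2\,dx_1^2+\big(A^2+f'(x_2)^2\big)\,dx_2^2,\qquad A>1,\quad f'(0)=0,
\]
where $f$ is determined by a shear profile. Only the regularity of $f$ matters here.

\begin{theorem}\label{T61}
Let $\y$ be a family given by Theorem {\rm\ref{T51}} with $\bg(0,\mathbf 0)=I$.
Let $0<\alpha<\frac17$ and $f\in C^{1,\alpha}$. There are $T>0$ and a closed disc $\Omega$
centered at the origin such that, for every $\e>0$, there is a map
\[
\yw\in C^0\big([-T,T];C^{1,\alpha}(\Omega)\big)\cap C^{1,\alpha}\big([-T,T]\times\Omega\big)
\]
with $\|\yw-\y\|_{C^0}<\e$ for which each $\yw(t,\cdot)$ is an isometric embedding of
$(\Omega,\bg^*)$ into $\R^3$.
\end{theorem}

We reduce this to a statement about the Euclidean metric. Write $D$ for the differential in
the space variables and $G(\y)=D\y^\top D\y$. Let
$\xi_k=(\cos\frac{2\pi k}3,\sin\frac{2\pi k}3)$ for $k=1,2,3$.
Every symmetric $2\times2$ matrix has a unique expansion
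$E=\sum_kc_k(E)\,\xi_k\otimes\xi_k$, with $c_k$ linear and $c_k(I)=\frac23$.
Let $Q=[-T,T]\times\mathcal B$, where $\mathcal B$ is a closed disc.

\begin{proposition}\label{P61}
Let $\y_0:Q\to\R^3$ be a polynomial map, and let $H=I-G(\y_0)$. Suppose that, for some
$c,\eta>0$,
\begin{equation}\label{hyp}
c_k(H)\ge2\eta\quad(k=1,2,3),\qquad |\y_0(t,\x)-\y_0(t,\x')|\ge c|\x-\x'|\qquad\text{on }Q.
\end{equation}
Then, for $0<\alpha<\frac17$ and $\e>0$, there is
$\y_\infty\in C^0([-T,T];C^{1,\alpha}(\mathcal B))\cap C^{1,\alpha}(Q)$ such that
$G(\y_\infty)=I$, $\|\y_\infty-\y_0\|_{C^0}<\e$, and each $\y_\infty(t,\cdot)$ is injective.
\end{proposition}

This is proved in Appendix \ref{A}.

\begin{proof}[Proof of Theorem {\rm\ref{T61}}]
The map $\X(\x)=\big(Ax_1,\int_0^{x_2}\sqrt{A^2+f'(s)^2}\,ds\big)$ is a local $C^{1,\alpha}$
diffeomorphism with $D\X^\top D\X=\bg^*$. Define the $C^1$ map $\Z$ by
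$\Z(t,\X(\x))=\y(t,\x)$, and let $F_0=D\Z(0,\mathbf 0)$. Then $F_0^\top F_0=A^{-2}I$.
Since $A>1$, there are $\eta>0$ and $0<\mu<\frac1{2A}$ such that
$c_k(I-F^\top F)\ge2\eta$ whenever $|F-F_0|\le\mu$ in the operator norm.
Fix $Q$, centered at the origin, on which $|D\Z-F_0|\le\frac\mu2$, and fix $\Omega$ with
$\X(\Omega)\subset\mathcal B$.

Given $\e$, the Weierstrass theorem provides a polynomial $\y_0$ with
$\|\y_0-\Z\|_{C^1(Q)}<\frac12\min\{\e,\mu\}$. It satisfies \eqref{hyp} with $c=\frac1{2A}$.
Apply Proposition \ref{P61} with $\frac\e2$, and set $\yw(t,\x)=\y_\infty(t,\X(\x))$.
\end{proof}

\section{Concluding Remarks}\label{S7}

Proposition \ref{P51} does not involve a constitutive law. For a continuum with density
$\varrho$ and Cauchy stress $(T_{ij})$, take $L=\varrho v^2-T_{22}$, $M=T_{12}-\varrho uv$,
and $N=\varrho u^2-T_{11}$. Every analytic solution of the balance laws with $LN-M^2\ne0$ then
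defines an evolving surface, with $\p_t(\varrho u)=\Gamma^1[\bh]$ and
$\p_t(\varrho v)=\Gamma^2[\bh]$. This gives the compressible and elastic versions of the
correspondence in \cite[\S8--\S9]{ACLSW}, for non-zero curvature.

The range $\alpha<\frac17$ in Theorem \ref{T61} is the one in \cite{ACLSW}.
For a single immersion, larger exponents are known; see Cao-Hirsch-Inauen \cite{CHI}.
Families of $C^1$ isometric immersions are also provided by the parametric $h$-principle; see
Eliashberg-Mishachev \cite{EM}. The passage from wrinkled surfaces back to weak solutions of the
Euler equations is formal in \cite{ACLSW}, and we make no claim about it.

\appendix
\section{Construction of the Wrinkled Solutions in Space-Time}\label{A}

We prove Proposition \ref{P61}. Let $Q_\rho$ be the open $\rho$-neighborhood of $Q$ in $\C^3$,
let $\|\cdot\|_\rho$ be the supremum norm on it, and let $\nabla$ be the differential in
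$(t,\x)$. A function is called \emph{analytic on $Q_\rho$} if it is holomorphic there and real
at real points. Dot and cross products are extended bilinearly.

Let $\mathcal F$ be the compact set of real $3\times2$ matrices $F=(F_1,F_2)$ with
$\frac{c^2}4I\le F^\top F\le2I$. For a unit vector $\xi\in\R^2$, the functions
\[
\n(F)=\frac{F_1\times F_2}{\sqrt{\det F^\top F}},\qquad \bt(F)=F(F^\top F)^{-1}\xi
\]
are holomorphic, and bounded together with their first derivatives, on the complex
$\sigma_*$-neighborhood of $\mathcal F$, for some $\sigma_*=\sigma_*(c)\in(0,1)$. They satisfy
\begin{equation}\label{frame}
F^\top\n=0,\qquad F^\top\bt=\xi,\qquad \n\cdot\n=1,\qquad \n\cdot\bt=0.
\end{equation}

\begin{lemma}[One corrugation]\label{LA}
Let $K\ge3$ and $0<\sigma<\sigma_*$. Let the map $\y$ and the scalar $a$ be analytic on
$Q_\rho$, with
\[
D\y(Q)\subset\mathcal F,\qquad \|a\|_\rho\le\sigma,\qquad \rho\|\nabla D\y\|_\rho\le\sigma.
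\]
Put $r=\rho/K$, $\theta=\xi\cdot\x/r$, $\n=\n(D\y)$, $\bt=\bt(D\y)$, and
\[
\tilde\y=\y+r\Big(\sqrt2\,a\sin\theta\;\n-\tfrac14a^2\sin2\theta\;\bt\Big).
\]
Then $\tilde\y$ is analytic on $Q_\rho$ and, with $C=C(c)$,
\begin{align}
&\|\nabla^j(\tilde\y-\y)\|_r\le C\sigma r^{1-j}\qquad(j=0,1,2),\label{step1}\\
&\|G(\tilde\y)-G(\y)-a^2\xi\otimes\xi\|_r\le C\sigma^2(\sigma^2+K^{-1}).\label{step2}
\end{align}
\end{lemma}

\begin{proof}
On $Q_\rho$, $D\y$ stays within distance $\sigma$ of $\mathcal F$. Thus $\n$ and $\bt$ are
analytic and bounded there, and $|D\n|+|D\bt|\le C\sigma/\rho$.
On $Q_{3r}\subset Q_\rho$, we have $|{\rm Im}\,\theta|\le3$, so that
$|\tilde\y-\y|\le C\sigma r$. Cauchy's inequality gives \eqref{step1}, as well as
$\|Da\|_r\le C\sigma/\rho$. On $Q_r$, therefore,
\[
D\tilde\y=D\y+\ww\otimes\xi+\n\otimes\zeta+O(\sigma^2/K),
\]
where
\[
\ww=\sqrt2\,a\cos\theta\;\n-\tfrac12a^2\cos2\theta\;\bt=O(\sigma),\qquad
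\zeta=\sqrt2\,r\sin\theta\,Da=O(\sigma/K).
\]
Since $D\y^\top\n=0$, the last two terms in $D\tilde\y$ contribute $O(\sigma^2/K)$ to
$G(\tilde\y)$. By \eqref{frame}, the first two contribute
\[
G(\y)+\Big(-a^2\cos2\theta+2a^2\cos^2\theta+\tfrac14a^4\cos^22\theta\;\bt\cdot\bt\Big)
\xi\otimes\xi=G(\y)+a^2\xi\otimes\xi+O(\sigma^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{P61}}]
There are four steps. We choose a large integer $K$ first and a small $\rho_0\le1$ afterwards.
The constants $C$ do not depend on $K$, $\rho_0$, or the index $q$.

\smallskip
{\bf 1.} {\it Parameters.} Fix $b$ with $\frac72\alpha<b<\frac12$. For $q\ge0$, set
\[
\delta_q=\delta_0K^{-2b\max\{q-K,0\}},\qquad \rho_q=\rho_0K^{-7q/2},\qquad
G_q=G(\y_0)+\Big(\sum_{j<q}\delta_j\Big)H,
\]
where $\delta_0$ is determined by $\sum_{q\geq 0}\delta_q=1$. Then $\delta_q\le K^{-1}$ and
$\delta_{q+1}\ge K^{-2b}\delta_q$. On $Q$, \eqref{hyp} gives $c^2I\le G_q\le I$, and
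$G_q\to I$ uniformly. We construct maps $\y_q$, analytic on $Q_{\rho_q}$, such that
\begin{equation}\label{ind}
\|c_k(G(\y_q)-G_q)\|_{\rho_q}\le\eta\delta_q\quad(k=1,2,3),\qquad
\rho_q\|\nabla D\y_q\|_{\rho_q}\le\sqrt{\delta_q}.
\end{equation}
For small $\rho_0$, this holds when $q=0$, and ${\rm Re}\,c_k(H)>\eta$ on $Q_{\rho_0}$.

\smallskip
{\bf 2.} {\it Induction.} Assume \eqref{ind}. On $Q_{\rho_q}$, the function
\[
c_k(G_{q+1}-G(\y_q))=\delta_qc_k(H)-c_k(G(\y_q)-G_q)
\]
has positive real part and modulus at most $C\delta_q$. Its principal square root $a_k$ is
analytic, and
\[
G_{q+1}=G(\y_q)+\sum_ka_k^2\,\xi_k\otimes\xi_k.
\]
Starting from $\y_q$, apply Lemma \ref{LA} successively for $k=1,2,3$, with $a=a_k$,
$\xi=\xi_k$, $\rho=\rho_qK^{1-k}$, and $\sigma$ a suitable constant multiple of
$\sqrt{\delta_q}$. For large $K$, the hypotheses hold each time. Indeed,
$\sigma\le CK^{-1/2}$; the bound on second derivatives is reproduced, with a larger constant,
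by \eqref{step1}; and, by \eqref{ind} and \eqref{step2}, the metric stays within $C/K$ of $G_q$
on $Q$, so that the differential remains in $\mathcal F$.

Call the resulting map $\y_{q+1}$. Since $\rho_{q+1}=K^{-1/2}\rho_qK^{-3}$,
\begin{align*}
\|G(\y_{q+1})-G_{q+1}\|_{\rho_{q+1}}&\le CK^{-1}\delta_q\le CK^{2b-1}\delta_{q+1},\\
\rho_{q+1}\|\nabla D\y_{q+1}\|_{\rho_{q+1}}&\le CK^{-1/2}\sqrt{\delta_q}
\le CK^{b-1/2}\sqrt{\delta_{q+1}}.
\end{align*}
As $b<\frac12$, this proves \eqref{ind} for $q+1$ when $K$ is large. Moreover, by
\eqref{step1}, the increment $\mathbf d_q=\y_{q+1}-\y_q$ satisfies
\begin{equation}\label{incr}
|\mathbf d_q|\le C\sqrt{\delta_q}\,\rho_q,\qquad |\nabla\mathbf d_q|\le C\sqrt{\delta_q},\qquad
|\nabla^2\mathbf d_q|\le C\sqrt{\delta_q}\,\rho_{q+1}^{-1}\qquad\text{on }Q.
\end{equation}

\smallskip
{\bf 3.} {\it Convergence.} Interpolation in \eqref{incr} gives
$\|\mathbf d_q\|_{C^{1,\alpha}(Q)}\le C\sqrt{\delta_q}\,\rho_{q+1}^{-\alpha}$.
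For $q\ge K$, these bounds form a geometric sequence with ratio $K^{7\alpha/2-b}<1$.
Hence the smooth maps $\y_q$ converge to a map $\y_\infty$ in $C^{1,\alpha}(Q)$, and thus also
in $C^0([-T,T];C^{1,\alpha}(\mathcal B))$. By \eqref{ind}, $G(\y_\infty)=I$. By \eqref{incr},
\begin{equation}\label{tail}
\|\y_\infty-\y_q\|_{C^0(Q)}\le CK^{-1/2}\rho_q.
\end{equation}
In particular, $\|\y_\infty-\y_0\|_{C^0}<\e$ when $\rho_0$ is small.

\smallskip
{\bf 4.} {\it Injectivity.} Fix $t$, and let $\ell=|\x-\x'|>0$.
If $\ell\ge\rho_0$, then \eqref{hyp} and \eqref{tail} give
$|\y_\infty(t,\x)-\y_\infty(t,\x')|\ge(c-CK^{-1/2})\ell$.
Otherwise, choose $q$ with $\rho_{q+1}\le\ell<\rho_q$. By \eqref{ind} and \eqref{incr},
$D\y_{q+1}$ differs from the fixed matrix $D\y_q(t,\x)\in\mathcal F$ by at most $CK^{-1/2}$ on
the segment from $\x$ to $\x'$. Together with \eqref{tail} for $q+1$, this gives
\[
|\y_\infty(t,\x)-\y_\infty(t,\x')|\ge\Big(\frac c2-CK^{-1/2}\Big)\ell .
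\]
Both lower bounds are positive for large $K$.
\end{proof}

\end{document}
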